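\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem*{rem*}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\ex}{\mathop{\mathbb{E}}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\ot}{\otimes}

\begin{document}

\begin{center}\Large\bfseries\scshape
The inverse conjecture for the directional uniformity norms is false
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
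Directional uniformity norms control multidimensional configurations in the way that Gowers norms control arithmetic progressions. We disprove Mili\'cevi\'c's inverse conjecture for these norms over $\F_p$, for every prime $p$ and every order $r\geq 4$.

In characteristic $2$ the conjecture cannot be repaired by allowing further functions of norm $1$ as obstructions. We construct a function of norm at least $1/\sqrt2$ whose correlation with \emph{every} bounded function of norm $1$ is exponentially small in the dimension. The principle behind the Tao--Ziegler inverse theorem therefore does not extend to several dimensions. The same construction shows that Freiman's theorem has no analogue for $3$-cocycles.
\end{abstract}

\section{Introduction}

We start with the norms in question. Write $\D$ for the closed unit disc, $\T=\mathbb{R}/\Z$ and $e(t)=\exp(2\pi it)$.

\begin{defin}
Let $G$ be a finite-dimensional vector space over $\F_p$ with subspaces $H_1,\dots,H_r$. For $f:G\to\mathbb{C}$ put $\partial_hf(x)=f(x+h)\overline{f(x)}$. The \emph{directional uniformity norm} of order $r$ is given by
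\[\|f\|_{\U(H_1,\dots,H_r)}^{2^r}=\ex_{x\in G,\,h_1\in H_1,\dots,h_r\in H_r}\partial_{h_1}\dots\partial_{h_r}f(x).\]
An \emph{extremizer} is a function $g:G\to\D$ whose norm equals $1$.
\end{defin}

Put $\Delta_hP(x)=P(x+h)-P(x)$. The extremizers are exactly the functions $e(P)$, where $P:G\to\T$ satisfies $\Delta_{h_1}\dots\Delta_{h_r}P=0$ for all $h_i\in H_i$. If every $H_i$ equals $G$, we recover the Gowers norm $\U^r$, and the extremizers are the phases of non-classical polynomials of degree less than $r$. In that case, Tao and Ziegler~\cite{TZ2} proved that a bounded function of large norm correlates with an extremizer.

The following conjecture proposes the extension to arbitrary subspaces. Say that $P:G\to\T$ has \emph{degree at most $d$ along $K$} if any $d+1$ differences $\Delta_k$ with $k\in K$ annihilate it. Let $\Sigma$ be the set of sums of non-empty subfamilies of $H_1,\dots,H_r$. For $K\in\Sigma$, let $d(K)$ be the number of indices $i$ with $H_i\subseteq K$. A \emph{standard obstruction} is a function $e(\sum_{K\in\Sigma}P_K)$, where $P_K:G\to\T$ has degree at most $d(K)-1$ along $K$. Every standard obstruction is an extremizer.

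\begin{conjecture}[Mili\'cevi\'c~\cite{MilDir}]\label{conj}
If $f:G\to\D$ satisfies $\|f\|_{\U(H_1,\dots,H_r)}\geq c>0$, then $|\ex f\overline g|\geq\Omega_{p,r,c}(1)$ for some standard obstruction $g$.
\end{conjecture}

We show that this fails for all primes and all orders from four onwards.

\begin{theorem}\label{mainAll}
Let $p$ be a prime, $r\geq4$ and $n\geq1$. There are an $\F_p$-vector space $G$ of dimension at most $(r+2)n$, subspaces $H_1,\dots,H_r$ and a function $f:G\to\D$ with $\|f\|_{\U(H_1,\dots,H_r)}\geq1/\sqrt2$, such that every standard obstruction $g$ satisfies
\[|\ex f\overline g|\leq O_{p,r}\big(p^{-\Omega_{p,r}(n)}\big).\]
\end{theorem}

For odd $p$, our function $f$ is an extremizer that is missing from the conjectured list. This suggests that one should simply allow all extremizers as obstructions. Our central result is that, in characteristic $2$, this weaker conjecture is false as well.

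\begin{theorem}[Extremizers do not suffice]\label{mainTwo}
Let $r\geq4$ and $n\geq1$. There are subspaces $H_1,\dots,H_r$ of $G=\F_2^{(r+2)n}$ and a function $f:G\to\{\pm1,\pm i\}$ with $\|f\|_{\U(H_1,\dots,H_r)}\geq1/\sqrt2$, such that every extremizer $g$ satisfies
\[|\ex f\overline g|\leq O_r\big(2^{-\Omega_r(n)}\big).\]
\end{theorem}

For $r=4$ we have $G=V^3$ with $V=\F_2^{2n}$. After a change of coordinates, the subspaces are the three axes and the diagonal. This is the norm that controls the configuration
\[v,\quad v+(h,0,0),\quad v+(0,h,0),\quad v+(0,0,h),\quad v+(h,h,h).\]

The example can also be stated without norms. Freiman's theorem in $\F_2^n$ implies that a map which is additive on a positive proportion of pairs agrees with an affine map on a dense set (see~\cite{GGMT} for polynomial bounds). This is a statement about $1$-cocycles, and its analogue for $3$-cocycles is false.

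\begin{corollary}\label{cocycleCor}
Let $V=\F_2^{2n}$. There is a function $\gamma:V^3\to\frac14\Z/\Z$ that satisfies the cocycle identity
\[\gamma(y,z,w)-\gamma(x+y,z,w)+\gamma(x,y+z,w)-\gamma(x,y,z+w)+\gamma(x,y,z)=0\]
for more than three quarters of all $(x,y,z,w)\in V^4$, while $|\ex e(\gamma-\zeta)|\leq O(2^{-\Omega(n)})$ for every $\zeta:V^3\to\T$ that satisfies it everywhere.
\end{corollary}

\begin{rem*}
These results are negative. They do not improve the bounds in the inverse theorem for Gowers norms, and they do not identify a correct family of obstructions for the directional norms. We do not know whether Theorem~\ref{mainTwo} has an analogue for odd $p$.
\end{rem*}

\subsection{History of the problem}

\noindent\textbf{Gowers norms.} These norms were introduced by Gowers~\cite{Gow} in his proof of Szemer\'edi's theorem. Over $\F_p^n$, the inverse theorem in high characteristic is due to Bergelson, Tao and Ziegler~\cite{BTZ,TZ1}. In low characteristic, Green and Tao~\cite{GTpoly} and Lovett, Meshulam and Samorodnitsky~\cite{LMS} showed that classical polynomial phases do not suffice. Tao and Ziegler~\cite{TZ2} repaired the statement by admitting all extremizers, and Jamneshan, Shalom and Tao~\cite{JST} proved that extremizers suffice in all abelian groups of bounded exponent. Theorem~\ref{mainTwo} rules out such a repair for directional norms.

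The quantitative theory is also well developed. Gowers and Mili\'cevi\'c~\cite{GM} gave effective bounds in high characteristic, and Mili\'cevi\'c~\cite{MilQP} recently made them quasipolynomial. Green and Peluse~\cite{GP} obtained polynomial bounds for $\U^4$ in every characteristic.

\medskip
\noindent\textbf{Directional norms.} Austin~\cite{Austin} identified the inverse problem for directional norms as the missing ingredient in extending Gowers's argument to the multidimensional Szemer\'edi theorem. He studied the extremizers and near-extremizers on compact abelian groups. He also showed that group cohomology gives rise to extremizers, among them functions built from carries. Our example for odd $p$ is a finite field relative of these, and Lemma~\ref{extremizers} is a special case of that connection.

Mili\'cevi\'c~\cite{MilDir} formulated Conjecture~\ref{conj}. For $G=G_1\oplus\dots\oplus G_k$ he proved an inverse theorem for $\U(G_1,\dots,G_k,G,\dots,G)$ in high characteristic, using the structure theorem for Freiman multihomomorphisms that is central to~\cite{GM,MilQP}. His later example~\cite{MilSym} of an approximately symmetric form that is far from all symmetric forms is close in spirit to ours, since both arise from a product of two copies of one bilinear form. That example obstructs a method of proof, whereas ours contradicts the inverse theorem itself.

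\subsection{Main tools}

\noindent\textbf{The Gu--Wen equation.} Our function solves $\delta\gamma=\frac12\beta\ot\beta$, where $\delta$ is the coboundary operator and $\beta$ is a bilinear form of high rank. We borrow this equation from the work of Gu and Wen~\cite{GuWen} on fermionic topological phases. The explicit solution is modelled on Steenrod's cup-one product~\cite{Steenrod}. No knowledge of either subject is needed.

\medskip
\noindent\textbf{Squaring.} Correlation of $f$ with $g$ does not normally imply correlation of $f^2$ with $g^2$. In our setting a substitute holds, because all derivatives of $f$ and $g$ are degenerate. The identity we use is a variant of one of Bogdanov and Viola~\cite{BV}.

\medskip
\noindent\textbf{Sections of $(\Z/p^2\Z)^N\to\F_p^N$.} Every such section has exponentially small normalized additive energy. For $p=2$, Braverman, Khot and Minzer~\cite{BKM} used this in their work on the GHZ game. We reduce to it by a Cauchy--Schwarz argument, which combines the change of variables from the symmetry argument of Green and Tao~\cite{GTU3} with the passage to a dual function, as in~\cite{PP}.

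\medskip
\noindent\textbf{Paper organization.} Section~\ref{overview} outlines the proof and Section~\ref{prelim} fixes notation. Each of Sections~\ref{secCarry}--\ref{secDisc} carries out one step. Section~\ref{secFinal} combines them and treats all orders $r\geq4$.

\section{Proof overview}\label{overview}

Consider the case $r=4$. For $x\in\F_p$ let $|x|\in\{0,\dots,p-1\}$ be its integer representative, and apply this coordinatewise to vectors.

\medskip
\noindent\textbf{Step 1.} \emph{A function built from carries.} We show that $e(|x|\cdot|y|/p^2)$ does not correlate with the product of a phase affine in $x$ and a phase affine in $y$. For odd $p$, this already disproves Conjecture~\ref{conj}. For $p=2$, it is the estimate to which everything else is reduced.

\medskip
\noindent\textbf{Step 2.} \emph{An approximate cocycle.} Over $\F_2$, we construct a function $\gamma$ with values in $\frac14\Z/\Z$ whose coboundary is a product of two bilinear forms. Such a product is biased, so $f=e(\gamma)$ has large norm. Moreover $f^2=(-1)^T$ for an explicit trilinear form $T$.

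\medskip
\noindent\textbf{Step 3.} \emph{Squaring.} Call a function a cylinder product if it is a product of four bounded functions, each invariant under one of the $H_i$. The square of any extremizer is a cylinder product, because $H^3(V;\T)$ has exponent $2$. We deduce that if $f$ correlates with an extremizer, then $f^2$ correlates with a cylinder product.

\medskip
\noindent\textbf{Step 4.} \emph{The square has small discrepancy.} We show that $(-1)^T$ does not correlate with any cylinder product. The norm itself cannot detect this, since $(-1)^T$ is an extremizer. Instead we extract from the cylinder product a Hermitian kernel, show that it has structure in one variable, and use its symmetry to get the same structure in the other. This contradicts Step~1.

\section{Preliminaries}\label{prelim}

Write $\omega=e(1/p)$. The norm $\|\cdot\|_{\U(H_1,\dots,H_r)}$ does not depend on the order of the subspaces, and
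\begin{equation}\label{basic}
\|F\|_{\U(H_1,\dots,H_r)}^{2^r}=\ex_{h\in H_1}\|\partial_hF\|_{\U(H_2,\dots,H_r)}^{2^{r-1}},\qquad |\ex F|\leq\|F\|_{\U(H_1,\dots,H_r)}.
\end{equation}
The inequality follows from $r$ applications of the Cauchy--Schwarz inequality. For $A,B,C:\F_p^N\to\D$, Fourier expansion gives
\begin{equation}\label{fourier}
\Big|\ex_{s,t}A(s)B(t)C(s+t)\Big|\leq\max_\xi|\hat A(\xi)|\leq\|A\|_{\U^2}.
\end{equation}

\subsection{Additive combinatorics}

The first result we need combines the Balog--Szemer\'edi--Gowers theorem with Pl\"unnecke's inequality; see~\cite{TV} for both.

\begin{theorem}\label{bsg}
Let $\Gamma$ be a finite subset of an abelian group with at least $|\Gamma|^3/K$ solutions to $a_1+a_2=a_3+a_4$. Then there is $\Gamma'\subseteq\Gamma$ with $|\Gamma'|\geq(2K)^{-O(1)}|\Gamma|$ whose $m$-fold sumset has size at most $(2K)^{O(m)}|\Gamma'|$ for all $m\geq1$.
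\end{theorem}

The second is the description of non-classical polynomials.

\begin{lemma}[Tao and Ziegler~\cite{TZ2}]\label{classif}
A function $P:\F_p^N\to\T$ of degree at most $d$ is a constant plus an integer combination of monomials $p^{-j-1}|x_1|^{i_1}\cdots|x_N|^{i_N}$, where $j\geq0$, $0\leq i_t<p$ and $0<\sum_t i_t\leq d-j(p-1)$.
\end{lemma}

\subsection{Cochains and cylinder products}

Let $V$ be a finite-dimensional vector space over $\F_2$. A \emph{$k$-cochain} is a function $\phi$ from $V^k$ to an abelian group. Its \emph{coboundary} is
\begin{align*}\delta\phi(x_1,\dots,x_{k+1})={}&\phi(x_2,\dots,x_{k+1})+\sum_{i=1}^k(-1)^i\phi(x_1,\dots,x_i+x_{i+1},\dots,x_{k+1})\\&+(-1)^{k+1}\phi(x_1,\dots,x_k).\end{align*}
We have $\delta\delta=0$. For a $k$-cochain $\phi$ and an $l$-cochain $\psi$ with values in a ring, put
\[(\phi\ot\psi)(x_1,\dots,x_{k+l})=\phi(x_1,\dots,x_k)\psi(x_{k+1},\dots,x_{k+l}).\]
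Then $\delta(\phi\ot\psi)=\delta\phi\ot\psi+(-1)^k\phi\ot\delta\psi$.

For linear forms $\ell,m:V\to\F_2$, with pointwise product $\ell m$, direct calculation gives
\begin{equation}\label{cobs}
\delta\ell=0\ \text{ and }\ \delta(\ell m)=\ell\ot m+m\ot\ell\ \text{ over }\F_2,\qquad \delta|\ell|=2\,|\ell|\ot|\ell|\ \text{ over }\Z.
\end{equation}
In particular, $\delta(|\ell|\ot|\ell|)=0$ over $\Z$.

In Sections~\ref{secCocycle}--\ref{secDisc} we work in $V^3$ with the subspaces
\begin{equation}\label{subspaces}
H_1=\{(h,0,0)\},\quad H_2=\{(h,h,0)\},\quad H_3=\{(0,h,h)\},\quad H_4=\{(0,0,h)\},
\end{equation}
where $h$ ranges over $V$. The space $V^3$ is the direct sum of any three of them. We write $\|\cdot\|_\U$ for the corresponding norm. A \emph{cylinder product} is a function
\[(x,y,z)\mapsto u_1(y,z)\,u_2(x+y,z)\,u_3(x,y+z)\,u_4(x,y)\]
with $u_i:V^2\to\D$. Its $i$th factor is a general $H_i$-invariant function with values in $\D$. Cylinder products are closed under multiplication, conjugation and translation. The \emph{discrepancy} $\disc F$ of $F:V^3\to\mathbb{C}$ is the maximum of $|\ex FU|$ over all cylinder products $U$.

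\section{A function built from carries}\label{secCarry}

In this section we carry out \textbf{Step 1}. For $x,y\in\F_p^N$ define
\[\Theta(x,y)=\frac1{p^2}\sum_{j=1}^N|x_j||y_j|\in\T.\]

\begin{proposition}\label{carry}
For any prime $p$, any maps $\phi,\psi:\F_p^N\to\F_p^N$ and any $v,v':\F_p^N\to\D$,
\[\Big|\ex_{x,y}e(\Theta(x,y))\,\omega^{\phi(y)\cdot x+\psi(x)\cdot y}\,v(x)v'(y)\Big|\leq2p^{-\Omega(N/p)}.\]
\end{proposition}

\begin{proof}
Let $\varepsilon>0$ be the left-hand side. Put $\pi(y)=|y|+p|\phi(y)|\in(\Z/p^2\Z)^N$, so that $\pi(y)$ reduces to $y$ modulo $p$. Let $F_x(y)=e(|x|\cdot\pi(y)/p^2)v'(y)$. For fixed $x$, the average over $y$ in the statement is $v(x)$ times a Fourier coefficient of $F_x$. By~\eqref{fourier} and H\"older's inequality,
\[\varepsilon^4\leq\ex_x\|F_x\|_{\U^2}^4\leq\ex_{y_1+y_2=y_3+y_4}\Big|\ex_xe\Big(\frac{|x|\cdot(\pi(y_1)+\pi(y_2)-\pi(y_3)-\pi(y_4))}{p^2}\Big)\Big|.\]
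The vector $\pi(y_1)+\pi(y_2)-\pi(y_3)-\pi(y_4)$ is divisible by $p$. Hence the inner average is $1$ if this vector vanishes, and $0$ otherwise. So the set $\Gamma=\pi(\F_p^N)$, which has size $p^N$, contains at least $\varepsilon^4|\Gamma|^3$ additive quadruples. Let $\Gamma'$ be given by Theorem~\ref{bsg}.

Elements of $\Gamma$ are determined by their reductions modulo $p$, so $(a,b)\mapsto a+pb$ is injective on $\Gamma\times\Gamma$. It maps $\Gamma'\times\Gamma'$ into the $(p+1)$-fold sumset of $\Gamma'$. Therefore $|\Gamma'|^2\leq(2/\varepsilon)^{O(p)}|\Gamma'|$. Since $|\Gamma'|\geq(\varepsilon/2)^{O(1)}p^N$, we get $p^N\leq(2/\varepsilon)^{O(p)}$.
\end{proof}

\begin{corollary}\label{oddFour}
Let $p$ be odd, and let $X$ and $Y$ be the two summands of $\F_p^N\oplus\F_p^N$. Then $e(\Theta)$ is an extremizer for $\U(X,X,Y,Y)$, and $|\ex e(\Theta)\overline g|\leq2p^{-\Omega(N/p)}$ for every standard obstruction $g$.
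\end{corollary}

\begin{proof}
Any second difference of $y\mapsto|y|$ lies in $p\Z^N$. Thus two differences along $Y$ turn $\Theta$ into a function linear in $x$, which two differences along $X$ annihilate.

A standard obstruction has the form $e(P_X+P_Y+P)$. Here $P_X$ has degree at most $1$ along $X$, $P_Y$ has degree at most $1$ along $Y$, and $P$ has degree at most $3$. Expand $P$ by Lemma~\ref{classif}. A monomial with $j=0$ is a classical monomial of degree at most $3$, so it has degree at most $1$ along $X$ or along $Y$. Since $p\geq3$, a monomial with $j\geq1$ involves a single coordinate, so it is constant along $X$ or along $Y$. We may therefore absorb $P$ into $P_X+P_Y$.

Finally, $P_X(x,y)=P_X(0,y)+\phi(y)\cdot x/p$ for some map $\phi$, and similarly for $P_Y$. Proposition~\ref{carry} applies.
\end{proof}

\section{An approximate cocycle}\label{secCocycle}

We turn to \textbf{Step 2}. Until the end of Section~\ref{secDisc}, let $p=2$ and $V=\F_2^n\times\F_2^n$. Write $x=(x',x'')$ for elements of $V$, and define
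\[\beta(x,y)=\sum_{i=1}^nx'_iy''_i,\qquad T(x,y,z)=\sum_{i=1}^nx'_iy''_iz''_i.\]
For $a\in\F_2$, we write $\frac12a$ for $\frac12|a|\in\T$.

\begin{proposition}\label{construction}
There is $\gamma:V^3\to\frac14\Z/\Z$ with $\delta\gamma=\frac12\beta\ot\beta$ and $2\gamma=\frac12T$.
\end{proposition}

\begin{proof}
Let $\xi_i(x)=x_i'$ and $\eta_i(x)=x_i''$. Put $\beta_i=\xi_i\ot\eta_i$, so that $\beta=\sum_i\beta_i$. By~\eqref{cobs}, if we merge two adjacent factors of a tensor product of linear forms into their pointwise product, then the coboundary of the result is the original tensor plus the tensor with those two factors exchanged.

For $i<j$, define the $\F_2$-valued cochain
\[\mu_{ij}=\xi_i\ot\eta_i\xi_j\ot\eta_j+\xi_i\xi_j\ot\eta_i\ot\eta_j+\xi_j\ot\xi_i\ot\eta_i\eta_j+\xi_j\ot\xi_i\eta_j\ot\eta_i.\]
Its four terms correspond to the four exchanges in the chain
\[(\xi_i,\eta_i,\xi_j,\eta_j)\to(\xi_i,\xi_j,\eta_i,\eta_j)\to(\xi_j,\xi_i,\eta_i,\eta_j)\to(\xi_j,\xi_i,\eta_j,\eta_i)\to(\xi_j,\eta_j,\xi_i,\eta_i).\]
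The coboundaries telescope, giving $\delta\mu_{ij}=\beta_i\ot\beta_j+\beta_j\ot\beta_i$.

For the diagonal terms, define the $\T$-valued cochain
\[\nu_i=\tfrac14\,|\xi_i|\ot|\eta_i|\ot|\eta_i|+\tfrac12\,\xi_i\ot\xi_i\eta_i\ot\eta_i.\]
By~\eqref{cobs}, the first term has coboundary $\frac12\xi_i\ot\xi_i\ot\eta_i\ot\eta_i$. The second has coboundary $\frac12(\xi_i\ot\xi_i\ot\eta_i\ot\eta_i+\beta_i\ot\beta_i)$. Hence $\delta\nu_i=\frac12\beta_i\ot\beta_i$.

The function $\gamma=\sum_i\nu_i+\frac12\sum_{i<j}\mu_{ij}$ has both required properties.
\end{proof}

To handle higher orders, we shall also need sums of such functions. Call $\alpha:V^3\to\T$ an \emph{approximate cocycle of length $L$} if $\delta\alpha=\frac12\sum_{j=1}^Lb_j\ot b_j$ for some bilinear forms $b_j:V^2\to\F_2$.

\begin{lemma}\label{approx}
Let $\alpha$ be an approximate cocycle of length $L$.
\begin{itemize}
\item[\textbf{(i)}] We have $\|e(\alpha)\|_\U^{16}\geq2^{-8L}$.
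\item[\textbf{(ii)}] For each $t\in V^3$, the function $\partial_te(\alpha)$ is a linear combination of cylinder products whose coefficients have absolute sum at most $8^L$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $E=\delta\alpha$. Expanding $E$ at the points $(h,x,y,z)$, $(x,h,y+h,z)$ and $(x,y,z,h)$ gives
\begin{align}
\Delta_{(h,0,0)}\alpha(x,y,z)&=\alpha(h,x+y,z)-\alpha(h,x,y+z)+\alpha(h,x,y)-E(h,x,y,z),\label{d1}\\
\Delta_{(h,h,0)}\alpha(x,y,z)&=\alpha(h,y+h,z)-\alpha(x,h,y+z+h)+\alpha(x,h,y+h)-E(x,h,y+h,z),\label{d2}\\
\Delta_{(0,0,h)}\alpha(x,y,z)&=\alpha(y,z,h)-\alpha(x+y,z,h)+\alpha(x,y+z,h)-E(x,y,z,h).\label{d3}
\end{align}

\noindent\textbf{(i)} For fixed $h$, the first three terms on the right of~\eqref{d1} are invariant under $H_2$, $H_3$ and $H_4$ respectively. So they do not affect the norm $\U(H_2,H_3,H_4)$, and~\eqref{basic} gives
\[\|e(\alpha)\|_\U^{16}\geq\ex_h\Big|\ex_{x,y,z}(-1)^{\sum_jb_j(h,x)b_j(y,z)}\Big|^8.\]
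The exponent is linear in $x$, so the average over $x$ is $0$ or $1$. It equals $1$ when all $b_j(y,z)$ vanish. For each $y$, this happens for a proportion at least $2^{-L}$ of all $z$.

\smallskip
\noindent\textbf{(ii)} In each of~\eqref{d1}--\eqref{d3}, the terms involving $\alpha$ contribute a cylinder product. The term involving $E$ contributes $L$ factors $(-1)^{\phi\psi}$, where $\phi$ is an $\F_2$-valued function of $(x,y)$ and $\psi$ is an $\F_2$-valued function of $(y,z)$. Since
\[(-1)^{\phi\psi}=\tfrac12\big(1+(-1)^\phi+(-1)^\psi-(-1)^\phi(-1)^\psi\big),\]
the claim holds with bound $2^L$ for $t\in H_1\cup H_2\cup H_4$. A general $t$ can be written as $t_1+t_2+t_4$ with $t_i\in H_i$. Then $\partial_te(\alpha)$ is a product of translates of the three functions $\partial_{t_i}e(\alpha)$.
\end{proof}

\section{Squaring}\label{secSquare}

\textbf{Step 3} needs two facts about extremizers.

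\begin{lemma}\label{extremizers}
Let $g$ be an extremizer for $\|\cdot\|_\U$. Then $g^2$ is a cylinder product, and so is $\partial_tg$ for each $t\in V^3$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the group of all $P:V^3\to\T$ annihilated by $\Delta_{h_1}\dots\Delta_{h_4}$ for all $h_i\in H_i$. Let $\mathcal C\leq\mathcal M$ consist of the sums $P_1+\dots+P_4$ with each $P_i$ invariant under $H_i$. We must show that $\Delta_tP$ and $2P$ lie in $\mathcal C$ for every $P\in\mathcal M$.

Let $t\in H_1$ and $Q=\Delta_tP$. The identity $\Delta_{h_2}\Delta_{h_3}\Delta_{h_4}Q(0)=0$ expresses $Q(h_2+h_3+h_4)$ as a sum of terms, each of which omits some $h_i$. As $V^3=H_2\oplus H_3\oplus H_4$, this gives $Q\in\mathcal C$. The same holds for $t$ in any $H_i$. Since $\mathcal C$ is translation-invariant, it holds for all $t\in V^3$.

For the second claim, we identify $\mathcal M/\mathcal C$ with a cohomology group. Take the complete $4$-partite simplicial complex whose vertex classes are four copies of $V$. The group $V$ acts on it freely by simultaneous translation, so the chain groups $C_0,\dots,C_3$ are free $\Z[V]$-modules.

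The augmented chain complex $C_3\to\dots\to C_0\to\Z$ is the tensor product of four copies of the augmentation map $\Z[V]\to\Z$. It is therefore exact except at $C_3$. There the kernel is spanned by the elements $\bigotimes_{i=1}^4([v_i+h_i]-[v_i])$ with $v_i,h_i\in V$. Extend the complex to a free resolution $C_\bullet$ of $\Z$ over $\Z[V]$, and use it to compute $H^3(V;\T)$, with trivial action on $\T$.

The $V$-invariant homomorphisms $C_3\to\T$ are exactly the maps
\[(v_1,v_2,v_3,v_4)\mapsto P(v_1+v_2,\,v_2+v_3,\,v_3+v_4)\]
with $P:V^3\to\T$. Translating $v_i$ corresponds to translating the argument of $P$ by an element of $H_i$. Such a homomorphism is a cocycle precisely when it vanishes on the kernel above, that is, when $P\in\mathcal M$. It is a coboundary precisely when it is a sum of four invariant functions, each omitting one $v_i$, that is, when $P\in\mathcal C$. Hence
\[\mathcal M/\mathcal C\cong H^3(V;\T)\cong\operatorname{Hom}(H_3(V;\Z),\T),\]
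where the second isomorphism holds because $\T$ is divisible.

In positive degrees, each integral homology group of $\Z/2\Z$ is $\Z/2\Z$ or $0$. By the K\"unneth formula, which splits, $H_3(V;\Z)$ is annihilated by $2$ (see~\cite{Brown} for these standard facts). So $2P\in\mathcal C$.
\end{proof}

\begin{proposition}\label{squaring}
If $\alpha$ is an approximate cocycle of length $L$ and $g$ is an extremizer for $\|\cdot\|_\U$, then
\[|\ex e(\alpha)\overline g|^2\leq8^L\disc e(2\alpha).\]
\end{proposition}

\begin{proof}
Let $F=e(\alpha)\overline g$. Since $|F|=1$ everywhere,
\[(\ex F)^2=\ex_{t,v\in V^3}F(v)F(v+t)=\ex_t\ex_vF(v)^2\,\partial_tF(v).\]
For fixed $t$, we have $F^2\,\partial_tF=e(2\alpha)\cdot\partial_te(\alpha)\cdot\overline{g^2\,\partial_tg}$. The last factor is a cylinder product by Lemma~\ref{extremizers}. Expand the middle factor using Lemma~\ref{approx}\textbf{(ii)}.
\end{proof}

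\section{The square has small discrepancy}\label{secDisc}

This section contains \textbf{Step 4}, the main estimate of the paper.

\begin{proposition}\label{discrepancy}
We have $\disc(-1)^T\leq O(2^{-\Omega(n)})$.
\end{proposition}

\begin{proof}
Write $\chi=(-1)^T$, and choose $u_i:V^2\to\D$ with
\[\varepsilon:=\disc\chi=\Big|\ex_{x,y,z}\chi(x,y,z)\,u_1(y,z)\,u_2(x+y,z)\,u_3(x,y+z)\,u_4(x,y)\Big|.\]

\noindent\textbf{Passing to a dual function.} Define $u:V^2\to\D$ by
\begin{equation}\label{dual}
\overline{u(x,w)}=\ex_y\chi(x,y,y+w)\,u_1(y,y+w)\,u_2(x+y,y+w)\,u_4(x,y).
\end{equation}
Then $\varepsilon=|\ex u_3\overline u|$. Put $R(x,y,z)=\chi(x,y,z)u_1(y,z)u(x,y+z)$. By the Cauchy--Schwarz inequality,
\[\varepsilon^2\leq\ex|u|^2=\ex_{x,y,z}R(x,y,z)\,u_2(x+y,z)\,u_4(x,y).\]

\noindent\textbf{A Hermitian kernel.} Apply the Cauchy--Schwarz inequality in the variables $(x+y,z)$ to remove $u_2$. This produces two pairs $(x,y)$ and $(\tilde x,\tilde y)$ with equal sums. Such pairs are parametrized bijectively as $(k,s+a)$ and $(s,k+a)$ with $k,s,a\in V$. Writing $t$ for $z$, we get
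\[\varepsilon^4\leq\ex_{a,k,s}u_4(k,s+a)\overline{u_4(s,k+a)}\,\ex_tR(k,s+a,t)\overline{R(s,k+a,t)}.\]
Hence we can fix $a$ so that the function
\[D(k,s)=\ex_tR(k,s+a,t)\overline{R(s,k+a,t)}\]
satisfies $\ex|D|\geq\varepsilon^4$. Thus
\begin{equation}\label{kernel}
\ex|D|^2\geq\varepsilon^8,\qquad|D|\leq1,\qquad D(s,k)=\overline{D(k,s)}.
\end{equation}

Put $\theta(k,s)=\frac14\sum_i|k'_i||s''_i|$. The last identity in~\eqref{cobs} gives
\begin{equation}\label{thetaT}
\chi(k,s,t)=e\big(\theta(k,s)+\theta(k,t)-\theta(k,s+t)\big).
\end{equation}

\begin{claim}\label{oneside}
Let $A:V^2\to\D$ satisfy $|\ex_{k,s}D(k,s)A(k,s)|\geq\rho$. Then there are $\phi:V\to V$ and $v,v':V\to\D$ with
\[\ex_{k,s}A(k,s)\,e(\theta(k,s))\,(-1)^{\phi(k)\cdot s}\,v(k)v'(s)\geq\rho^2.\]
\end{claim}

\begin{proof}
Expand $D$. One of the resulting factors is $\overline{u(s,k+a+t)}$. Expand this factor by~\eqref{dual}, substituting $y=t+b$. By averaging, for some $b\in V$,
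\begin{align*}
\rho\leq\Big|\ex_{k,s,t}A(k,s)\,(-1)^{S(k,s,t)}&\cdot u_1(s+a,t)\,u_4(s,t+b)\\
&\cdot\overline{u_1(k+a,t)}\,u_1(t+b,k+a+b)\\
&\cdot u(k,s+t+a)\,u_2(s+t+b,k+a+b)\Big|,
\end{align*}
where
\[S(k,s,t)=T(k,s+a,t)+T(s,k+a,t)+T(s,t+b,k+a+b).\]
The three displayed pairs of factors are functions of $(s,t)$, of $(k,t)$ and of $(k,s+t)$ respectively.

The form $T$ is trilinear, and it is symmetric in its last two arguments. So $T(s,k,t)$ and $T(s,t,k)$ cancel in the expansion of $S$, leaving
\begin{align*}
S(k,s,t)=T(k,s,t)&+\big[T(s,a,t)+T(s,t+b,a+b)\big]\\
&+\big[T(k,a,t)+T(t,b,k)\big]+\big[T(s+t,b,k)\big].
\end{align*}
The three brackets are again functions of $(s,t)$, of $(k,t)$ and of $(k,s+t)$. Let $B=A\,e(\theta)$. Using~\eqref{thetaT}, we obtain $w_1,w_2,w_3:V^2\to\D$ with
\[\rho\leq\Big|\ex_{k,s,t}B(k,s)\,w_1(s,t)\,w_2(k,t)\,w_3(k,s+t)\Big|.\]

Apply the Cauchy--Schwarz inequality in $(s,t)$ to remove $w_1$. This replaces $k$ by two variables $k$ and $k_0$. For fixed $k$ and $k_0$, the average over $(s,t)$ has the form considered in~\eqref{fourier}. Hence
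\[\rho^2\leq\ex_{k_0}\ex_k\max_{\xi\in V}\Big|\ex_sB(k,s)\overline{B(k_0,s)}(-1)^{\xi\cdot s}\Big|.\]
Fix $k_0$ for which the average over $k$ is at least $\rho^2$. Take $v'(s)=\overline{B(k_0,s)}$, let $\phi(k)$ be a maximizing $\xi$, and choose the phase $v(k)$ to remove the absolute value.
\end{proof}

\noindent\textbf{Using the symmetry.} By~\eqref{kernel}, Claim~\ref{oneside} applies to $A=\overline D$ with $\rho=\varepsilon^8$. We get a function
\[A_1(k,s)=e(\theta(k,s))(-1)^{\phi(k)\cdot s}v(k)v'(s)\]
with $\ex\overline DA_1\geq\varepsilon^{16}$. Since $\overline{D(k,s)}=D(s,k)$, exchanging the names of the variables gives
\[\ex_{k,s}D(k,s)A_1(s,k)\geq\varepsilon^{16}.\]
Apply Claim~\ref{oneside} again, now to $(k,s)\mapsto A_1(s,k)$. We obtain $\psi:V\to V$ and $w,w':V\to\D$ with
\[\ex_{k,s}e\big(\theta(k,s)+\theta(s,k)\big)(-1)^{\phi(s)\cdot k+\psi(k)\cdot s}\,w(k)w'(s)\geq\varepsilon^{32}.\]
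Let $\sigma(s',s'')=(s'',s')$. Then $\theta(k,s)+\theta(s,k)=\Theta(k,\sigma s)$, where $\Theta$ is the function from Section~\ref{secCarry} with $p=2$ and $N=2n$. After replacing $s$ by $\sigma s$, Proposition~\ref{carry} gives $\varepsilon^{32}\leq2\cdot2^{-\Omega(n)}$.
\end{proof}

\section{Putting everything together}\label{secFinal}

Let $m=r-4$. Identify $\F_p^n$ with the field of order $p^n$, and let $\Lambda_1,\dots,\Lambda_m$ be copies of it. In both constructions below, $G=G_0\oplus\Lambda_1\oplus\dots\oplus\Lambda_m$. The $r$ subspaces are four subspaces of $G_0$ together with $\Lambda_1,\dots,\Lambda_m$.

For $F:G\to\D$ and $h,\lambda\in\Lambda_1\times\dots\times\Lambda_m$, let $F_{h,\lambda}$ be the function $v\mapsto\partial_{h_1}\dots\partial_{h_m}F(v,\lambda)$ on $G_0$. By~\eqref{basic},
\begin{equation}\label{reduce}
|\ex f\overline g|^{2^m}\leq\ex_{h,\lambda}\big|\ex f_{h,\lambda}\overline{g_{h,\lambda}}\big|.
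\end{equation}
Write $\bar h=h_1\cdots h_m$ and $\bar\lambda=\lambda_1\cdots\lambda_m$ for the products in the field. Both equal $1$ when $m=0$. Note that $\bar h=0$ with probability at most $mp^{-n}$.

\begin{proof}[Proof of Theorem~\ref{mainTwo}]
Take $G_0=V^3$ with the subspaces~\eqref{subspaces}. For a field element $\kappa$, let $M_\kappa(x',x'')=(\kappa x',x'')$, which is a linear map on $V$. With $\gamma$ as in Proposition~\ref{construction}, put
\[\gamma_\kappa(x,y,z)=\gamma(M_\kappa x,M_\kappa y,M_\kappa z),\qquad T_\kappa(x,y,z)=T(M_\kappa x,M_\kappa y,M_\kappa z).\]
Then $\gamma_\kappa$ is an approximate cocycle of length $1$, and $2\gamma_\kappa=\frac12T_\kappa$. Since $T$ depends only on $x'$, $y''$ and $z''$, the map $\kappa\mapsto T_\kappa$ is additive. Define
\[f(v,\lambda)=e\big(\gamma_{\bar\lambda}(v)\big).\]

For each $h$ and $\lambda$ we have $f_{h,\lambda}=e(\alpha)$, where $\alpha$ is a signed sum of $2^m$ functions $\gamma_\kappa$ whose indices $\kappa$ add up to $\bar h$. So $\alpha$ is an approximate cocycle of length $2^m$, and $2\alpha=\frac12T_{\bar h}$. By~\eqref{basic} and Lemma~\ref{approx}\textbf{(i)},
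\[\|f\|_{\U(H_1,\dots,H_4,\Lambda_1,\dots,\Lambda_m)}^{2^r}=\ex_{h,\lambda}\|f_{h,\lambda}\|_\U^{16}\geq2^{-8\cdot2^m}=2^{-2^{r-1}}.\]
Thus the norm of $f$ is at least $1/\sqrt2$.

Let $g$ be an extremizer on $G$. Then every $g_{h,\lambda}$ is an extremizer for $\|\cdot\|_\U$. If $\bar h\neq0$, then $M_{\bar h}$ is invertible, and applying it to $x$, $y$ and $z$ permutes the cylinder products. Hence $\disc(-1)^{T_{\bar h}}=\disc(-1)^T$. Propositions~\ref{squaring} and~\ref{discrepancy} now give
\[\big|\ex f_{h,\lambda}\overline{g_{h,\lambda}}\big|^2\leq8^{2^m}\,O(2^{-\Omega(n)})\qquad\text{whenever }\bar h\neq0.\]
The theorem follows from~\eqref{reduce}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cocycleCor}]
Take $\gamma$ from Proposition~\ref{construction}. The identity fails only when $\beta(x,y)=\beta(z,w)=1$, which has probability less than $1/4$. A function $\zeta$ with $\delta\zeta=0$ is an approximate cocycle of length $0$, so $e(\zeta)$ is an extremizer by Lemma~\ref{approx}\textbf{(i)}. Now apply Propositions~\ref{squaring} and~\ref{discrepancy}.
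\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainAll}]
Standard obstructions are extremizers, so the case $p=2$ follows from Theorem~\ref{mainTwo}. Let $p$ be odd. Take $G_0=X\oplus Y$ with $X=Y=\F_p^n$ and the four subspaces $X,X,Y,Y$. Define
\[f(x,y,\lambda)=e\big(\Theta(\bar\lambda x,y)\big).\]
As in Corollary~\ref{oddFour}, two differences along $Y$ make the phase linear in $x$. So $f$ has norm $1$.

Applying $\Delta_{h_1}\dots\Delta_{h_m}$ to the integer vector $|\bar\lambda x|$ gives a vector congruent to $|\bar hx|$ modulo $p$. Hence
\[f_{h,\lambda}(x,y)=e\big(\Theta(\bar hx,y)\big)\,\omega^{\psi(x)\cdot y}\]
for some map $\psi$ depending on $h$ and $\lambda$.

Let $g=e(\sum_KP_K)$ be a standard obstruction on $G$. Each $K\in\Sigma$ has the form $K_0+\sum_{j\in J}\Lambda_j$ with $K_0\in\{0,X,Y,X+Y\}$, and $d(K)=d(K_0)+|J|$, where $d(0)=0$. A difference along $\Lambda_j$ lowers the degree along $K$ when $j\in J$, and never raises it. So $\Delta_{h_1}\dots\Delta_{h_m}P_K$ has degree at most $d(K_0)-1$ along $K_0$, and it vanishes if $K_0=0$. Therefore $g_{h,\lambda}$ is a standard obstruction for $\U(X,X,Y,Y)$.

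The standard obstructions for this norm are preserved under multiplication by $\omega^{-\psi(x)\cdot y}$ and under invertible linear substitutions in $x$. When $\bar h\neq0$, Corollary~\ref{oddFour} therefore gives $|\ex f_{h,\lambda}\overline{g_{h,\lambda}}|\leq2p^{-\Omega(n/p)}$. Inequality~\eqref{reduce} completes the proof.
\end{proof}

\end{document}
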